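# A short proof of the Liu–Lorenzini–Raynaud comparison of the Artin–Tate and Birch–Swinnerton-Dyer conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fibred surface over a finite field, Liu, Lorenzini and Raynaud found the exact relation between the orders of the Brauer and Tate–Shafarevich groups under which the Artin–Tate and Birch–Swinnerton-Dyer conjectures are equivalent. We prove their theorem in full generality without Néron models or duality theorems. The main step computes the volume of the Jacobian over a local field by counting line bundles on the thickenings of the special fibre.

## 1. Introduction

Let $k=\mathbb F_q$, and let $V/k$ be a smooth projective geometrically connected curve with function field $K$. Let $X/k$ be a smooth proper (hence projective) geometrically connected surface. Let $f:X\to V$ be proper and flat, with smooth geometrically connected generic fibre $X_K$ of genus $g\ge1$ and Jacobian $A$. Then $f_*\mathcal O_X=\mathcal O_V$, and all fibres are geometrically connected.

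The index $\delta$ and period $\delta'$ of $X_K$ are the least positive degrees on $\operatorname{Pic}X_K$ and $\operatorname{Pic}_{X_K/K}(K)$. For a closed point $v\in V$, let $\delta_v,\delta_v'$ be the index and period over the completion $K_v$. Put $a=[A(K):\operatorname{Pic}^0X_K]$. We write $q_y$ for the order of the residue field of any closed point $y$.

### 1.1. Statement

Put $\varepsilon=1-q^{1-s}$. The symbol $\sim$ means that the ratio of the two sides tends to $1$ as $s\to1$. For a finitely generated abelian group $M$ with a real symmetric pairing that is nondegenerate on $M\otimes\mathbb R$, set

$$\Delta(M)=\frac{|\det(b_i\cdot b_j)|}{[M:\sum\mathbb Zb_i]^2}.$$

Here $(b_i)$ is a maximal linearly independent family, and $\Delta(M)$ does not depend on its choice. We use the intersection pairing over $k$ on $\operatorname{Pic}X$ and $\operatorname{NS}X$. On $A(K)$ we use the Néron–Tate pairing divided by $\log q$.

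We take both conjectures in Tate's original form [T]. Let $\rho=\operatorname{rank}\operatorname{NS}X$, let $b=\dim\operatorname{Pic}^0_{X/k}$, and let $P_2$ be the weight two factor of $\zeta(X,s)$. Put

$$\operatorname{Br}_{\rm an}(s)=\frac{q^{\chi(\mathcal O_X)-1+b}\,P_2(q^{-s})}{\Delta(\operatorname{NS}X)\,\varepsilon^\rho}.$$

The Artin–Tate conjecture says that $\operatorname{Br}X$ is finite and $\operatorname{Br}_{\rm an}(s)\to|\operatorname{Br}X|$.

Choose Haar measures $\mu_v$ on $\operatorname{Lie}A(K_v)$, almost all of which give volume $1$ to the lattice spanned by a fixed $K$-basis. Let $\mu=\prod\mu_v$. Each $\mu_v$ induces a Haar measure on $A(K_v)$, which agrees with it near $0$ in any analytic chart whose differential is the identity. Let $S$ be a sufficiently large finite set of places, containing those with singular fibre. Let $L_S$ be the $L$-function of $A$ without the factors in $S$, and let $r=\operatorname{rank}A(K)$. Put

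$$\text{Ш}_{\rm an}(s)=\frac{\mu\big(\operatorname{Lie}A(\mathbb A_K)/\operatorname{Lie}A(K)\big)}{\prod_{v\in S}\mu_v(A(K_v))}\cdot\frac{L_S(s)}{\Delta(A(K))\,\varepsilon^r}.$$

Up to $\sim$, this is independent of the choices [T, §1]. The Birch–Swinnerton-Dyer conjecture says that $\text{Ш}(A)$ is finite and $\text{Ш}_{\rm an}(s)\to|\text{Ш}(A)|$. For its other usual forms, see [GS, §§2–4].

**Theorem.** *Without any finiteness assumption,*

$$a^2\delta^2\,\operatorname{Br}_{\rm an}(s)\ \sim\ \text{Ш}_{\rm an}(s)\prod_v\delta_v\delta'_v .$$

**Corollary** ([LLR3, Corrected Theorem 4.3]). *Assume that $\text{Ш}(A)$ and $\operatorname{Br}X$ are finite. Then the two conjectures are equivalent exactly when*

$$|\text{Ш}(A)|\prod_v\delta_v\delta_v'=a^2\delta^2\,|\operatorname{Br}X|.\tag{1}$$

*Proof.* By the Theorem, (1) holds if and only if $\operatorname{Br}_{\rm an}/|\operatorname{Br}X|\sim\text{Ш}_{\rm an}/|\text{Ш}(A)|$, that is, if and only if the conjectures make the same prediction. In particular, (1) makes each conjecture imply the other, and the two together imply (1). ∎

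If "equivalent" is read merely as "having the same truth value", one must also exclude that both conjectures fail. The theorem of Tate and Milne does this: finiteness of $\operatorname{Br}X$ implies the Artin–Tate conjecture ([M]; see also [LLR2]). We make no other use of that theorem.

### 1.2. Earlier proofs

Artin and Tate treated smooth fibrations with a section [T, §4], and Gordon [Go] extended their computation. The general case is due to Liu, Lorenzini and Raynaud [LLR1, LLR3]. The factor $a^2$ was found by Geisser [Ge], who proved (1) itself using arithmetic duality. Flach and Siebel [FS] treated arithmetic surfaces.

The simplest direct comparison I know is that of Lichtenbaum, Ramachandran and Suzuki [LRS], who shortened Gordon's analysis of $\operatorname{NS}X$. Like the original proof, it passes through the Néron model $\mathcal A$ of $A$. It therefore needs three separate comparisons between $\mathcal A$ and $X$:

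- **(a) Lie algebras.** The kernel and cokernel of $R^1f_*\mathcal O_X\to\operatorname{Lie}\mathcal A$ have the same length. This is a main theorem of [LLR1], and it rests on Raynaud's theory of the Picard functor without cohomological flatness.
- **(b) Component groups.** The Tamagawa numbers are expressed through intersection matrices, indices and periods, by results of Raynaud and Bosch–Liu [BL].
- **(c) Bad Euler factors.** Those of $A$ are compared with those of the fibres. In [LRS] this uses the local invariant cycle theorem.

The second proof in [LRS] shows that the conjectures are equivalent without computing the factor in (1). It uses (a) and the Weil-étale reformulations of both conjectures.

### 1.3. What is new

The proof below uses none of (a), (b), (c). In Tate's formulation, a bad place contributes just one number, the volume of $A(K_v)$, and we are free to choose the measure. We normalize it by $R^1f_*\mathcal O_X$ and compute the volume directly on $X$ (Proposition 3). The same computation covers every fibre, including wild multiple fibres.

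The global step is a single Gram determinant. We compute it in $\operatorname{Pic}X$ instead of $\operatorname{NS}X$, which removes the auxiliary abelian variety $B$ and finite group $E$ of [LLR3] and [LRS].

Several ingredients are borrowed. Comparing $\mathcal O^\times$ with $\mathcal O$ on a singular curve is classical [BLR, §9.2]. Flach and Siebel [FS, §2] use a related comparison, with the $p$-adic logarithm, to compute a correction factor in mixed characteristic. Writing the Artin–Tate formula with $\operatorname{Pic}X$ is Lichtenbaum's idea. The filtration in §4 is the Shioda–Tate filtration, in the form used in [LRS, §2.3].

### 1.4. Classical inputs

Besides finite generation of $\operatorname{Pic}X$ and $A(K)$, we use the following.

**Zeta functions** [T, §4]. We have

$$\zeta(X,s)=\frac{P_1(q^{-s})P_1(q^{1-s})}{(1-q^{-s})P_2(q^{-s})(1-q^{2-s})},$$

where $P_1(1)=q^bP_1(q^{-1})$ is the order of $\ker(\operatorname{Pic}X\to\operatorname{NS}X)$. A smooth projective curve with constant field $\mathbb F_Q$, genus $\gamma$ and class number $h$ has zeta function

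$$\frac{P(Q^{-s})}{(1-Q^{-s})(1-Q^{1-s})},\qquad P(1)=Q^\gamma P(Q^{-1})=h.$$

It has a divisor of degree $1$ over $\mathbb F_Q$ (F. K. Schmidt).

**Zariski's lemma.** Let $M_v$ be the group of divisors supported on the fibre $X_v$, modulo $\mathbb ZX_v$. The intersection pairing is negative definite on $M_v\otimes\mathbb R$. The rank of $M_v$ is $m_v-1$, where $m_v$ is the number of irreducible components of $X_v$.

**Néron's height formula** [T, §4], [Gr]. Extend two degree zero divisors on $X_K$ to $\mathbb Q$-divisors $D,D'$ on $X$ orthogonal to every vertical curve. Their Néron–Tate pairing is $-(D\cdot D')\log q$.

**Grothendieck's existence theorem** [EGA, §5.1]. On a proper scheme over an $I$-adically complete noetherian ring, line bundles are equivalent to compatible systems of line bundles modulo the powers of $I$.

**The Roquette–Lichtenbaum theorem** [L, Theorem 3 and its proof]:

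$$[A(K_v):\operatorname{Pic}^0X_{K_v}]=\delta'_v.\tag{2}$$

Since [L] is written for $p$-adic fields, the Appendix gives a short proof of (2) in our setting.

Finally, for a homomorphism $\psi$ with finite kernel and cokernel, put $\operatorname{ind}\psi=|\operatorname{coker}\psi|/|\ker\psi|$.

## 2. Counting line bundles on a curve

Let $Y$ be a projective $k$-scheme of pure dimension one, not necessarily reduced, with irreducible components $C_1,\dots,C_m$. Let $e_i$ be the degree over $k$ of the constant field of $k(C_i)$. The *multidegree* of a line bundle $L$ is $(\deg_kL|_{C_i})_i$. Let $J(Y)\subset\operatorname{Pic}Y$ be the subgroup of multidegree zero.

**Lemma 1.** *The multidegree maps $\operatorname{Pic}Y$ onto $\prod e_i\mathbb Z$, the group $J(Y)$ is finite, and*

$$\frac{|J(Y)|}{|H^1(Y,\mathcal O)|}\cdot\frac{|H^0(Y,\mathcal O)|}{|H^0(Y,\mathcal O^\times)|}=e_1\cdots e_m\lim_{s\to1}\varepsilon^m\zeta(Y,s).$$

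*Proof.* Call the left side $\theta(Y)$. If $Y$ is smooth and connected, then in the notation of §1.4 both sides equal $hQ^{1-\gamma}/(Q-1)$, and the first assertion is Schmidt's theorem. So the lemma holds for smooth $Y$.

In general, let $\nu:\tilde Y\to Y$ be the normalization of $Y_{\rm red}$, and let $\mathcal N$ be the nilradical of $\mathcal O_Y$. There are exact sequences of Zariski sheaves

$$0\to\mathcal N\to\mathcal O_Y\to\nu_*\mathcal O_{\tilde Y}\to\mathcal Q\to0,$$

$$1\to1+\mathcal N\to\mathcal O_Y^\times\to\nu_*\mathcal O_{\tilde Y}^\times\to\mathcal Q'\to1,$$

where $\mathcal Q,\mathcal Q'$ have finite support. We compare their outer terms.

The filtrations $\mathcal N^j$ and $1+\mathcal N^j$ have isomorphic graded pieces. Hence $\mathcal N$ and $1+\mathcal N$ have finite cohomology and the same ratio $|H^0|/|H^1|$.

At a closed point $y$, let $B=\mathcal O_{Y_{\rm red},y}$, with normalization $\tilde B$. Choose an ideal $I$ of finite index in $\tilde B$ contained in the maximal ideal of $B$. Neither $\mathcal Q_y=\tilde B/B$ nor $\mathcal Q'_y=\tilde B^\times/B^\times$ changes when both rings are reduced modulo $I$. In a finite commutative ring, the proportion of units is $\prod_x(1-q_x^{-1})$, taken over the maximal ideals. Therefore

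$$\prod_y\frac{|\mathcal Q'_y|}{|\mathcal Q_y|}=\prod_y\frac{\prod_{\nu(x)=y}(1-q_x^{-1})}{1-q_y^{-1}}=\lim_{s\to1}\frac{\zeta(Y,s)}{\zeta(\tilde Y,s)}.\tag{3}$$

Now take cohomology. All $H^2$ vanish on $Y$. Also $H^1(Y,\nu_*\mathcal O^\times_{\tilde Y})=\operatorname{Pic}\tilde Y$, since semilocal rings have trivial Picard group. Thus $\operatorname{Pic}Y\to\operatorname{Pic}\tilde Y$ is surjective with finite kernel. It preserves multidegrees, so the first two assertions follow, and its kernel has order $|J(Y)|/|J(\tilde Y)|$.

Count orders in the cohomology sequences, and divide the result for $\mathcal O^\times$ by the result for $\mathcal O$. The nilpotent contributions cancel, leaving

$$\theta(Y)/\theta(\tilde Y)=\prod_y|\mathcal Q'_y|/|\mathcal Q_y|.$$

By (3), the formula for $Y$ follows from the formula for $\tilde Y$. ∎

## 3. The local volume

Fix $v$. Let $F=K_v$, with ring of integers $R$ and uniformizer $\pi$. Put

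$$\mathcal X=X\times_V\operatorname{Spec}R,\qquad X_n=\mathcal X\otimes_RR/\pi^n\quad(n\ge1),\qquad H=H^1(\mathcal X,\mathcal O).$$

The scheme $\mathcal X$ is regular. The image $\bar H$ of $H$ in $H\otimes F=\operatorname{Lie}A(F)$ is a lattice. **From now on we normalize $\mu_v$ by**

$$\mu_v(\bar H)=|H_{\rm tors}|^{-1}.\tag{4}$$

Choose a hypersurface section of $\mathcal X$ containing no component of $X_1$, and a second one avoiding the finitely many points where the first meets $X_1$. By properness they are disjoint, so their complements $W,W'$ form an affine cover of $\mathcal X$. Thus $H$ is the cokernel of $\mathcal O(W)\oplus\mathcal O(W')\to\mathcal O(W\cap W')$, and consequently

$$H^1(X_n,\mathcal O)=H/\pi^nH.$$

The sequence $0\to\mathcal O_{X_1}\to\mathcal O_{X_{n+1}}^\times\to\mathcal O_{X_n}^\times\to1$, whose first map is $c\mapsto1+\pi^nc$, gives an exact sequence

$$H/\pi H\to\operatorname{Pic}X_{n+1}\to\operatorname{Pic}X_n\to0.\tag{5}$$

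The groups $H^0(X_n,\mathcal O^\times)$ are finite, so the existence theorem gives $\operatorname{Pic}\mathcal X=\varprojlim\operatorname{Pic}X_n$. Let $U_n$ be the kernel of the surjection $\operatorname{Pic}\mathcal X\to\operatorname{Pic}X_n$. Then $\bigcap U_n=0$.

**Lemma 2.** *For large $n$, the image of $U_n$ in $A(F)$ is an open subgroup of volume $|H^1(X_n,\mathcal O)|^{-1}$.*

*Proof.* Choose $c_1,\dots,c_N\in\mathcal O(W\cap W')$ whose classes generate $H$, and put

$$u(t)=1+t_1c_1+\dots+t_Nc_N.$$

This is a unit modulo every power of the ideal $(t)=(t_1,\dots,t_N)$. The existence theorem gives a line bundle $\mathcal L$ on $\mathcal X\otimes_RR[[t]]$ with transition function $u(t)$ modulo each such power. For $t\in\pi R^N$, its specialization $L_t\in\operatorname{Pic}\mathcal X$ has transition function $u(t)$ on every $X_l$.

We claim that for all $n\ge1$,

$$U_n=\{L_t:t\in\pi^nR^N\}.\tag{6}$$

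The inclusion $\supset$ is clear. Let $L\in U_n$, and suppose that $L\cong L_t$ on $X_l$ for some $l\ge n$ and $t\in\pi^nR^N$. This holds for $l=n$ and $t=0$. By (5), the bundle $L\otimes L_t^{-1}$ on $X_{l+1}$ is given by a transition function $1+\pi^l\sum x_ic_i$ with $x\in R^N$. Since

$$u(t)\Big(1+\pi^l\sum x_ic_i\Big)\equiv u(t+\pi^lx)\pmod{\pi^{l+1}},$$

we have $L\cong L_{t+\pi^lx}$ on $X_{l+1}$. Iterating and passing to the limit proves (6).

The bundle $\mathcal L$ defines a morphism $\phi:\operatorname{Spec}R[[t]][1/\pi]\to A_F$ with $\phi(t)=L_t|_{X_F}$. A function regular at $0\in A_F$ pulls back to a quotient of elements of $R[[t]]$ whose denominator is nonzero at $t=0$. Such a quotient converges near $0$, so $\phi$ is analytic there. Reducing $u$ modulo $(t)^2$ shows that the differential of $\phi$ at $0$ is

$$\lambda(x)=\sum x_i[c_i],\qquad\text{so that}\quad\lambda(R^N)=\bar H.$$

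Choose a chart $y$ at $0\in A(F)$ whose differential identifies $\bar H$ with $R^g$. For large $n$, the power series $\pi^{-n}y(\phi(\pi^nx))$ converges on $R^N$, has coefficients in $R$, and is congruent to $\lambda(x)$ modulo $\pi$. By Hensel's lemma it maps $R^N$ onto $R^g$.

By (6), the image of $U_n$ is therefore $\pi^nR^g$ in this chart. For large $n$ its volume is $q_v^{-gn}|H_{\rm tors}|^{-1}=|H/\pi^nH|^{-1}$. ∎

Define

$$Z_v(s)=(1-q_v^{-s})(1-q_v^{1-s})\,\zeta(X_v,s).$$

**Proposition 3.** *With the normalization (4),*

$$\mu_v(A(K_v))=\delta_v\delta'_v\,\Delta(M_v)\lim_{s\to1}\varepsilon^{m_v-1}Z_v(s).$$

*Proof.* Write $M=M_v$ and $X_v=\sum_{i=1}^md_iC_i$. Put $d=\gcd(d_i)$ and $e=e_1\cdots e_m$, with $e_i$ as in §2. By Lemma 1, the multidegree maps $\operatorname{Pic}\mathcal X$ onto $\prod e_i\mathbb Z$. Its kernel $J$ satisfies $J/U_n=J(X_n)$. We first compute $\operatorname{ind}$ of the restriction map

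$$\operatorname{res}:J\to\operatorname{Pic}^0X_F.$$

The map $\operatorname{Pic}\mathcal X\to\operatorname{Pic}X_F$ is surjective because $\mathcal X$ is regular. Its kernel is $M$, because a rational function with vertical divisor lies in $F^\times$.

Put $w(x)=\sum d_ix_i$ for $x\in\mathbb Z^m$. A bundle of multidegree $x$ has degree $w(x)/\deg v$ on $X_F$. Hence

$$\gcd_i(d_ie_i)=\delta_v\deg v.\tag{7}$$

The kernel of $w$ is $M^*=\operatorname{Hom}(M,\mathbb Z)$. Let $\Lambda=M^*\cap\prod e_i\mathbb Z$. Comparing $w$ on $\mathbb Z^m$ and on $\prod e_i\mathbb Z$ gives

$$e=[M^*:\Lambda]\cdot\frac{\delta_v\deg v}{d}.$$

Let $P\subset\operatorname{Pic}\mathcal X$ be the subgroup of degree zero on $X_F$. Then $P/M=\operatorname{Pic}^0X_F$ and $P/J=\Lambda$. The maps $J\to P/M$ and $M\to P/J$ have the same kernel $J\cap M$ and the same cokernel $P/(J+M)$.

The composite $M\to\Lambda\subset M^*$ is given by the intersection pairing. Its kernel is $M_{\rm tors}\cong\mathbb Z/d$, and its cokernel has order $d^2\Delta(M)$. So $\operatorname{res}$ has finite kernel and cokernel, and

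$$\operatorname{ind}(\operatorname{res})=\frac{d\,\Delta(M)}{[M^*:\Lambda]}=\frac{\delta_v\,\Delta(M)\deg v}{e}.\tag{8}$$

For large $n$, the group $U_n$ meets $\ker(\operatorname{res})$ trivially. Its image then has index $\operatorname{ind}(\operatorname{res})\,|J(X_n)|$ in $\operatorname{Pic}^0X_F$. By Lemma 2,

$$\mu_v(\operatorname{Pic}^0X_F)=\operatorname{ind}(\operatorname{res})\,\frac{|J(X_n)|}{|H^1(X_n,\mathcal O)|}.\tag{9}$$

Since $X_v$ is geometrically connected, $H^0(X_n,\mathcal O)$ is a finite local ring with residue field $k(v)$. Its proportion of units is $1-q_v^{-1}$. As $\zeta(X_n,s)=\zeta(X_v,s)$, Lemma 1 gives

$$\frac{|J(X_n)|}{|H^1(X_n,\mathcal O)|}=(1-q_v^{-1})\,e\lim_{s\to1}\varepsilon^m\zeta(X_v,s)=\frac e{\deg v}\lim_{s\to1}\varepsilon^{m-1}Z_v(s).$$

Substitute this and (8) into (9), and multiply by the index $\delta'_v$ from (2). ∎

*Remark.* When $f$ is not cohomologically flat at $v$, the ring $H^0(X_n,\mathcal O)$ is larger than $R/\pi^n$. Only its proportion of units enters the proof, and that proportion is unchanged. This is why wild fibres need no separate treatment.

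## 4. The discriminant of the Picard group

Let $h$ be the class number of $V$.

**Lemma 4.** *We have $\rho=2+r+\sum_v(m_v-1)$ and*

$$\Delta(\operatorname{Pic}X)=\frac{a^2\delta^2}{h^2}\,\Delta(A(K))\prod_v\Delta(M_v).$$

*Proof.* Filter $\operatorname{Pic}X$ by the pullbacks from $V$, the classes of vertical divisors, and the classes of degree zero on $X_K$. A rational function with vertical divisor lies in $K^\times$. Hence the successive quotients are

$$\operatorname{Pic}V,\qquad\bigoplus_vM_v,\qquad\operatorname{Pic}^0X_K,\qquad\delta\mathbb Z.$$

This gives the rank. Lift a maximal independent family from each quotient as follows:

- the pullback $\Phi$ of a divisor of degree $1$ on $V$;
- vertical divisors $D_i$, spanning a subgroup of index $i_1$ in $\bigoplus M_v$;
- divisors $E_j$, spanning a subgroup of index $i_2$ in $\operatorname{Pic}^0X_K$;
- a divisor $\Omega$ of degree $\delta$ on $X_K$.

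Together these span a subgroup of index $hi_1i_2$ in $\operatorname{Pic}X$.

We have $\Phi\cdot\Omega=\delta$, while $\Phi$ is orthogonal to itself and to all $D_i$ and $E_j$. Expand the Gram determinant along the row and column of $\Phi$. Up to sign, it equals $\delta^2$ times the Gram determinant of the family $(D_i,E_j)$.

By Zariski's lemma, we can add a rational combination of the $D_i$ to each $E_j$ to make it orthogonal to every vertical curve. This preserves the determinant and makes the matrix block diagonal. By Néron's formula, the second block is minus the height matrix divided by $\log q$. Dividing by $(hi_1i_2)^2$, we obtain

$$\Delta(\operatorname{Pic}X)=\delta^2h^{-2}\,\Delta(\operatorname{Pic}^0X_K)\prod_v\Delta(M_v).$$

Finally, $\Delta(\operatorname{Pic}^0X_K)=a^2\Delta(A(K))$ by the definition of $\Delta$. ∎

## 5. Proof of the Theorem

Let $\mathcal H=R^1f_*\mathcal O_X$ and $\bar{\mathcal H}=\mathcal H/\text{torsion}$. The completions of $\bar{\mathcal H}$ are the lattices $\bar H_v$ of §3, so the measures (4) are an admissible choice in §1.1. The map

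$$\prod_v\bar H_v\to\operatorname{Lie}A(\mathbb A_K)/\operatorname{Lie}A(K)$$

has kernel $H^0(V,\bar{\mathcal H})$ and cokernel $H^1(V,\bar{\mathcal H})$. By (4), its source has volume $q^{-\chi(\mathcal H_{\rm tors})}$. Using the Leray spectral sequence for the second equality, we get

$$\mu\big(\operatorname{Lie}A(\mathbb A_K)/\operatorname{Lie}A(K)\big)=q^{-\chi(\mathcal H)}=q^{\chi(\mathcal O_X)-\chi(\mathcal O_V)}.\tag{10}$$

For $v\notin S$ the fibre is smooth, so $M_v=0$ and $Z_v^{-1}$ is the Euler factor of $A$. Also $\delta_v=1$ by (7), and hence $\delta_v'=1$. Writing $\zeta(X,s)$ as a product over the fibres gives

$$\frac{\zeta(V,s)\,\zeta(V,s-1)}{\zeta(X,s)}=L_S(s)\prod_{v\in S}Z_v(s)^{-1}.\tag{11}$$

We evaluate both sides near $s=1$. The formulas of §1.4, together with $\Delta(\operatorname{NS}X)=P_1(1)^2\Delta(\operatorname{Pic}X)$, give

$$\zeta(X,s)^{-1}\sim-(q-1)^2q^{-\chi(\mathcal O_X)}\Delta(\operatorname{Pic}X)\,\varepsilon^\rho\operatorname{Br}_{\rm an}(s),$$

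$$\zeta(V,s)\zeta(V,s-1)\sim-(q-1)^{-2}q^{\chi(\mathcal O_V)}h^2\varepsilon^{-2}.$$

Put

$$C(s)=q^{\chi(\mathcal O_V)-\chi(\mathcal O_X)}\,\varepsilon^{\rho-2}\,\Delta(A(K))\prod_v\Delta(M_v).$$

By Lemma 4, the left side of (11) is asymptotic to

$$C(s)\,a^2\delta^2\operatorname{Br}_{\rm an}(s).$$

By the definition of $\text{Ш}_{\rm an}$, equation (10), Proposition 3 and the rank formula of Lemma 4, the right side is asymptotic to

$$C(s)\,\text{Ш}_{\rm an}(s)\prod_v\delta_v\delta'_v.$$

Cancelling $C(s)$ proves the Theorem. ∎

## Appendix. Proof of the Roquette–Lichtenbaum formula (2)

This is a variant of the known argument with a regular model (compare [CS]). Keep the notation of §3. The Hochschild–Serre sequence identifies $\operatorname{Pic}_{X_F/F}(F)/\operatorname{Pic}X_F$ with

$$T=\ker(\operatorname{Br}F\to\operatorname{Br}X_F).$$

Comparing degrees gives $|T|=[A(F):\operatorname{Pic}^0X_F]\,\delta_v/\delta_v'$, so we must show that $|T|=\delta_v$. Restriction to closed points and corestriction show that $\delta_v$ kills $T$. Since $\operatorname{Br}F\cong\mathbb Q/\mathbb Z$, it suffices to find an element of order $\delta_v$ in $T$.

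Let $F'/F$ be unramified of degree $\delta_v$, with residue field $k'$ and Galois group $G=\langle\sigma\rangle$. Let $\mathcal X'$ be the base change of $\mathcal X$ to its ring of integers.

First, $H^1(G,\operatorname{Pic}\mathcal X')=0$. Indeed, the group of multidegrees is a permutation module by Lemma 1, so its $H^1$ vanishes. The kernel of the multidegree is the inverse limit of the finite groups

$$J(X'_n)=\operatorname{Pic}^0_{X_n/k(v)}(k')$$

(see [BLR, §9.2, Corollary 13]). Each has trivial $H^1$ by Lang's theorem on connected algebraic groups over finite fields. Hence so does the limit.

Put $e_i'=e_i/\deg v$. The curve $C_i$ splits into $\gcd(e'_i,\delta_v)$ conjugate curves on $\mathcal X'$. Their stabilizer has order $\delta_v/\gcd(e_i',\delta_v)$, which divides $d_i$ by (7). Hence $\operatorname{div}\pi=\sum_{\tau\in G}\tau D$ for some vertical divisor $D$ on $\mathcal X'$.

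The class of $D$ has norm zero. By the vanishing of $H^1$, we can write

$$D=\sigma E-E+\operatorname{div}z$$

for a divisor $E$ and a rational function $z$ on $\mathcal X'$. The norm $\pi'=\prod_{\tau\in G}\tau z$ has the same divisor as $\pi$, so it is a uniformizer of $F$.

The cyclic algebra $(F'/F,\sigma,\pi')$ therefore has order $\delta_v$ in $\operatorname{Br}F$. It splits over the function field $F(X_F)$, where $\pi'$ is a norm. Since $\operatorname{Br}X_F$ injects into $\operatorname{Br}F(X_F)$, its class lies in $T$. ∎
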